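\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\vT}{\mathcal{T}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\Tm}{T_{\min}}
\newcommand{\TM}{T_{\max}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\sc Mass Concentration for the $L^2$-Critical Nonlinear Schr\"odinger
Equation without Bilinear Restriction Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

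\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourgain and of B\'egout and Vargas that
an $L^2$ solution of $iu_t+\Delta u\pm|u|^{4/N}u=0$ with finite lifespan
concentrates mass at the parabolic scale, in every dimension $N$. Tao's bilinear
restriction theorem is replaced by a smoothing estimate which follows from polar
coordinates, Plancherel's theorem and the one-dimensional Strichartz inequality.
Bourgain's decomposition into frequency cubes and tubes is not needed either. We
also recover the refined Strichartz inequality of B\'egout and Vargas.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{intro}

Let $N\ge1$, let $\gamma\in\R\setminus\{0\}$ and set $q=\frac{2(N+2)}N$. We study
the Cauchy problem
\begin{equation}\label{nls}
iu_t+\Delta u+\gamma|u|^{\frac4N}u=0,\qquad u(0)=u_0\in L^2(\R^N).
\end{equation}
The local theory (Cazenave and Weissler~\cite{CW}; see also
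Cazenave~\cite{Caz}, Section~4.7) provides a unique maximal solution
\[
u\in C((-\Tm,\TM);L^2(\R^N))\cap L^q_{\rm loc}((-\Tm,\TM);L^q(\R^N)).
\]
Its $L^2$ norm is constant in time. If $\TM<\infty$ then
$\|u\|_{L^q((0,\TM)\times\R^N)}=\infty$, and similarly for $\Tm$.

\medskip
Concentration of mass at the blow-up time was first proved for $H^1$ data, by
means of the energy (see Merle and Tsutsumi~\cite{MT}). For $L^2$ data it is due
to Bourgain~\cite{Bou} when $N=2$, who used a refined Strichartz inequality of
Moyua, Vargas and Vega~\cite{MVV}, and to B\'egout and Vargas~\cite{BV} in every
dimension. The proof in~\cite{BV} starts from the bilinear restriction theorem of
Tao~\cite{Tao1}, which rests on wave packets and induction on scales. A Whitney
decomposition turns that theorem into a refined Strichartz inequality. The latter
is then iterated to cut a free wave into pieces localized in frequency, and each
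piece is localized to tubes.

\medskip
The passage from Tao's theorem to concentration has since been shortened (see
Tao~\cite{Tao2}, Appendix~A, and Killip and Visan~\cite{KV}, Section~4.4), but
every proof known to us for $N\ge3$ uses a restriction theorem going beyond
Strichartz's estimate. Elementary arguments exist for $N=1$ (Carles and
Keraani~\cite{CK}; Jao, Killip and Visan~\cite{JKV}). The physical space approach
of~\cite{JKV} is close in spirit to ours, but its extension to higher dimensions
by Jao~\cite{Jao} goes through a version of Tao's theorem. Frank and
Sabin~\cite{FS} obtain a refined inequality without that theorem and point out
that it does not detect Galilean boosts. The proof below uses only the classical
estimates \eqref{disp}--\eqref{stri3}.

\medskip
The plan is the following. After fixing the notation, we state the results. In
Section~\ref{refinement} we improve Strichartz's estimate on sets which have
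small density in balls. In Section~\ref{preli} we select a level set and deduce
the linear concentration result, Theorem~\ref{thmlin}. Theorem~\ref{thmmass}
follows in Section~\ref{mass}. Section~\ref{further}, which is not needed for
Theorem~\ref{thmmass}, contains the proof of Theorem~\ref{thmref}.

\medskip
We write $\|\cdot\|_p$ for the $L^p$ norm of a function over its whole domain,
$p'$ for the conjugate exponent and $\langle\cdot,\cdot\rangle$ for the $L^2$
product. The Fourier transform $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ never
acts on the time variable. Sets and functions are Borel measurable, $B(c,R)$ is a
ball of $\R^N$, and $E_t=\{x;\ (t,x)\in E\}$ for $E\subset\R\times\R^N$. The
letter $C$ stands for positive constants depending only on $N$. We set
$\vT(t)=e^{it\Delta}$, and $\vT f$ is the function $(t,x)\mapsto(\vT(t)f)(x)$.
The adjoint of $\vT$ is $\vT^*F=\int\vT(-s)F(s)\,ds$.

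\medskip
Since $\vT(t)$ is the convolution with $(4\pi it)^{-N/2}e^{i|x|^2/4t}$, we have
\begin{equation}\label{disp}
\|\vT(t)f\|_\infty\le C|t|^{-\frac N2}\|f\|_1.
\end{equation}
We use three cases of Strichartz's estimates (\cite{Str}; \cite{Caz},
Theorem~2.3.3). If $f\in L^2(\R^N)$, if $u$ solves \eqref{nls} on $I=[T_0,T_1]$
and if $h$ is a Schwartz function on $\R$, then
\begin{gather}
\label{stri1}\|\vT f\|_q\le C_0\|f\|_2,\\
\label{stri2}\|u-\vT(\cdot-T_0)u(T_0)\|_{L^q(I\times\R^N)}
 \le C_1\|u\|_{L^q(I\times\R^N)}^{1+\frac4N},\\
\label{stri3}\Big\|\sup_{\beta\in\R}\Big|\int_\R e^{i(r\beta-sr^2)}h(r)\,dr\Big|\,
 \Big\|_{L^4(\R,ds)}\le C\|h\|_2,
\end{gather}
with $C_0=C_0(N)$ and $C_1=C_1(N,|\gamma|)$. The last one is the
$L^4_tL^\infty_x$ estimate in dimension one.

\medskip
Let $m=16N(N+1)(N+3)$; we have not tried to optimize this exponent. Our aim is
Theorem~1.1 of~\cite{BV}, together with the polynomial dependence on the mass
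noted there.

\begin{thm}\label{thmmass}
Let $u_0\in L^2(\R^N)\setminus\{0\}$ and let $u$ be the maximal solution of
\eqref{nls}. For some $\eps_0=\eps_0(N,|\gamma|)>0$, the following holds with
$\eps=\eps_0\|u_0\|_2^{-m}$. If $\TM<\infty$ then
\[
\limsup_{t\nearrow\TM}\ \sup_{c\in\R^N}\int_{B(c,(\TM-t)^{1/2})}|u(t,x)|^2dx\ge\eps,
\]
and if $\Tm<\infty$ then
\[
\limsup_{t\searrow-\Tm}\ \sup_{c\in\R^N}\int_{B(c,(\Tm+t)^{1/2})}|u(t,x)|^2dx\ge\eps.
\]
\end{thm}

We derive it from a linear statement. This is formulated for an arbitrary
minorant of a free wave, so that it applies to the nonlinear solution with no
iteration.

\begin{thm}\label{thmlin}
There exists $\kappa=\kappa(N)>0$ with the following property. Let
$f\in L^2(\R^N)$ and let $0\le G\le|\vT f|$ with $\|G\|_q>0$. Then for some
$R>0$, the set of times $t$ such that
\[
\sup_{c\in\R^N}\int_{B(c,R)}G(t,x)^2dx>\kappa\,\|G\|_q^{m+2}\|f\|_2^{-m}
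\]
has measure greater than $2R^2$.
\end{thm}

The second main result of~\cite{BV}, their Theorem~1.4, is another consequence.

\begin{thm}\label{thmref}
Let $1\le p<2$ and $\mu=\frac1{p(m+2)(N+2)}$. For every $f\in L^2(\R^N)$,
\[
\|\vT f\|_q\le C\Big[\sup_\tau|\tau|^{\frac p2-1}\int_\tau|\wh f(\xi)|^pd\xi\Big]^\mu
\|f\|_2^{1-\mu p}\le C\|f\|_2,
\]
where $\tau$ runs over the dyadic cubes of $\R^N$.
\end{thm}

\begin{rmk}
In~\cite{BV}, both main results come from an intermediate estimate in spaces
$X_{p,q}$ (Theorem~1.2 there). We neither use nor reprove that estimate.
\end{rmk}

\section{Strichartz's refinement on thin sets}\label{refinement}

If $E\subset\R\times\R^N$ and $|E|\le1$, then
$\int_E|\vT f|^2\le C_0^2\|f\|_2^2$ by H\"older's inequality and \eqref{stri1}.
We show that the constant is small when the slices of $E$ are sparse.

\begin{defi}
Let $0<\rho\le1$. A set $E\subset\R\times\R^N$ is \emph{$\rho$-thin} if
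\begin{equation}\label{thin}
\sup_{c\in\R^N}|E_t\cap B(c,\rho)|\le\rho^{N+1}
\end{equation}
for all $t$ outside a set of measure at most $\rho$.
\end{defi}

\begin{prop}\label{propthin}
If $|E|\le1$ and $E$ is $\rho$-thin, then for every $f\in L^2(\R^N)$,
\[
\int_E|\vT f|^2\,dt\,dx\le C\rho^{\frac1{8N}}\|f\|_2^2.
\]
\end{prop}

This would be easy if $|\vT f|^2$ were regular in $x$. For a general $f$ it is
not. However, we may assume that $f=\vT^*F$ with $F$ carried by $E$, and then
$|\vT f|^2$ turns out to be close to a function with half a derivative in $L^2$.
The next lemma is the source of this regularity. Set $\alpha=\frac{N-1}2$ and
\begin{gather*}
\vW F(t)=\int_\R|t-s|^\alpha\,\vT(t-s)F(s)\,ds,\\
\|H\|_X^2=\int_\R\int_{\R^N}|\xi|\,|\wh H(t,\xi)|^2d\xi\,dt,\qquad
\|F\|_Y=\|F\|_{L^{4/3}(\R;L^1(\R^N))}.
\end{gather*}

\begin{lem}\label{lemkey}
Let $f\in L^2(\R^N)$ and let $F$ be bounded with compact support in
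$\R\times\R^N$. Then
\[
\big\|\vT f\ \ovl{\vW F}\big\|_X\le C\|f\|_2\|F\|_Y.
\]
\end{lem}

For $N=1$ the function $\vW F$ is a free wave, and the lemma follows from
\eqref{stri3} and the half-derivative identity of Ozawa and Tsutsumi~\cite{OT}.
Planchon and Vega~\cite{PV} also estimate products of free waves one direction at
a time, by means of the Radon transform. Here $\vW F$ is a superposition of waves
issued from points, so the lemma may also be compared with the $L^2$ estimate for
tubes through a common point in Wolff~\cite{Wol} and Tao~\cite{Tao1}.

\begin{proof}
For fixed $(t,\xi)$, the Fourier transform of the product depends continuously on
$f\in L^2$. By Fatou's lemma, we may thus assume that $f$ is a Schwartz function.
Let $w=\vT f$ and $H=w\,\ovl{\vW F}$, and write $z=(s,y)$.

\medskip\noindent{\bf Step 1.} \emph{A formula for $\wh H$.}
Galilean invariance gives
\[
\vT(s-t)\big(e^{-ix\cdot\xi}w(t)\big)(y)
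=e^{-iy\cdot\xi-i(s-t)|\xi|^2}\,w(s,y+2(s-t)\xi).
\]
Since $\wh H(t,\xi)=\langle e^{-ix\cdot\xi}w(t),\vW F(t)\rangle$ and $\vT(t-s)$
is unitary,
\begin{equation}\label{formula}
\wh H(t,\xi)=e^{it|\xi|^2}\int e^{-i(y\cdot\xi+s|\xi|^2)}\,
|t-s|^\alpha\,w(s,y+2(s-t)\xi)\,\ovl{F(z)}\,dz.
\end{equation}

\noindent{\bf Step 2.} \emph{Polar coordinates.}
For $\omega\in\Sph$ and $a\in\R$, let
$\phi_{z,\omega}(a)=|a|^\alpha w(s,y+a\omega)$. (If $N=1$, the sphere is
$\{\pm1\}$ with counting measure.) As $2\alpha=N-1$, polar coordinates centered
at $y$ show that for every $z$,
\begin{equation}\label{polar}
\int_{\Sph}\int_\R|\phi_{z,\omega}(a)|^2da\,d\omega=2\|w(s)\|_2^2=2\|f\|_2^2.
\end{equation}
For $r>0$, \eqref{formula} gives
$(2r)^\alpha|\wh H(t,r\omega)|=|K_\omega(r,-2tr)|$, where
\[
K_\omega(r,a)=\int e^{-i(ry\cdot\omega+sr^2)}\phi_{z,\omega}(a+2sr)\,\ovl{F(z)}\,dz.
\]
We have $|\xi|\,d\xi=r^{2\alpha+1}dr\,d\omega$. Replacing the variable $t$ by
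$a=-2tr$, we get
\begin{equation}\label{HK}
\|H\|_X^2=2^{-N}\int_{\Sph}\int_0^\infty\!\!\int_\R|K_\omega(r,a)|^2da\,dr\,d\omega.
\end{equation}

\noindent{\bf Step 3.} \emph{The one-dimensional estimate.}
The Fourier transform of $K_\omega$ in $a$ is
\[
\wh K_\omega(r,k)=\int e^{i(r(2sk-y\cdot\omega)-sr^2)}\,
\wh\phi_{z,\omega}(k)\,\ovl{F(z)}\,dz.
\]
Fix $k$ and $\omega$, and integrate against a Schwartz function $h(r)$. By
\eqref{stri3} with $\beta=2sk-y\cdot\omega$, H\"older's inequality in $s$ and
duality,
\[
\|\wh K_\omega(\cdot,k)\|_{L^2(\R)}
\le C\big\|z\mapsto\wh\phi_{z,\omega}(k)F(z)\big\|_Y.
\]
Now take the $L^2$ norm in $(k,\omega)$. Both exponents of $Y$ are less than $2$,
so Minkowski's inequality moves this norm inside. By \eqref{polar} and
Plancherel's theorem, the result is at most $C\|f\|_2\|F\|_Y$. We conclude by
\eqref{HK} and Plancherel's theorem in $a$.
\end{proof}

Next we split $\vT\vT^*$ as in Tomas~\cite{Tom}. Fix
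$\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$. For $L>0$, write $\vT\vT^*=\vA_L+\vB_L$, where
\[
\vA_LF(t)=\int_\R\chi\Big(\frac{t-s}L\Big)\vT(t-s)F(s)\,ds
\]
and $\vB_L$ is given by the same formula with $1-\chi$ in place of $\chi$.

\begin{lem}\label{lemsplit}
For $F\in L^1\cap L^2(\R\times\R^N)$, we have
\begin{equation}\label{nearfar}
\|\vA_LF\|_q\le CL^{\frac12}\|F\|_2,\qquad
\|\vB_LF\|_\infty\le CL^{-\frac N2}\|F\|_1.
\end{equation}
For $f$ and $F$ as in Lemma~\ref{lemkey}, we have
\begin{equation}\label{smooth}
\big\|\vT f\ \ovl{\vB_LF}\big\|_X\le CL^{-\alpha}\|f\|_2\|F\|_Y.
\end{equation}
\end{lem}

\begin{proof}
Let $J$ be an interval of length $L$ and $3J$ its concentric triple. By
Minkowski's inequality and \eqref{stri1},
\[
\|\vA_LF\|_{L^q(J\times\R^N)}\le C_0\int_{3J}\|F(s)\|_2\,ds
\le CL^{\frac12}\|F\|_{L^2(3J\times\R^N)}.
\]
Summing over a partition of $\R$ and using $\ell^2\subset\ell^q$, we obtain the
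first estimate. The second one follows from \eqref{disp}.

The function $b(\sigma)=|\sigma|^{-\alpha}(1-\chi(\sigma))$ can be written as
$\int e^{i\theta\sigma}d\nu(\theta)$ for a finite complex measure $\nu$. This is
clear if $\alpha=0$. If $\alpha>0$, it holds because
$b(\sigma)=\sum_{j\ge0}2^{-j\alpha}b_0(2^{-j}\sigma)$, where
$b_0(\sigma)=|\sigma|^{-\alpha}(\chi(\sigma/2)-\chi(\sigma))$ belongs to
$C_c^\infty(\R)$. Therefore
\[
\vB_LF(t)=L^{-\alpha}\int e^{i\theta t/L}\,\vW F_\theta(t)\,d\nu(\theta),
\qquad F_\theta(s)=e^{-i\theta s/L}F(s).
\]
Unimodular functions of time change neither $\|\cdot\|_X$ nor $\|\cdot\|_Y$, so
\eqref{smooth} follows from Lemma~\ref{lemkey}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propthin}]
The times at which \eqref{thin} fails or $|E_t|>\rho^{-1}$ form a set of measure
at most $2\rho$. They contribute at most $2\rho\|f\|_2^2$ to the integral.
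Removing these slices, we may assume that \eqref{thin} and $|E_t|\le\rho^{-1}$
hold for all $t$.

Let $U:L^2(\R^N)\to L^2(E)$ be the bounded operator $Uf=(\vT f)|_E$. Since
$\|U\|^4=\|UU^*\|^2$, it suffices by density to prove that
\begin{equation}\label{goal}
\int_E|w|^2\le C\rho^{\frac1{4N}},\qquad w=\vT\vT^*F,
\end{equation}
when $F$ is bounded, has compact support, vanishes outside $E$ and satisfies
$\|F\|_2=1$. By H\"older's inequality, $\|F\|_{q'}\le1$ and
\[
\|F\|_Y\le\Big(\int_\R|E_t|^2dt\Big)^{\frac14}\le\rho^{-\frac14}.
\]
In particular, $\|\vT^*F\|_2\le C$ and $\|w\|_q\le C$ by \eqref{stri1}. Take
$L=\rho^{\frac1{2N}}$ and $H=w\,\ovl{\vB_LF}$, so that
$|w|^2-H=w\,\ovl{\vA_LF}$. Lemma~\ref{lemsplit}, with $f=\vT^*F$, gives
\begin{equation}\label{H}
\big\||w|^2-H\big\|_{\frac q2}\le C\rho^{\frac1{4N}},\qquad
\|H\|_{\frac q2}\le C,\qquad
\|H\|_X\le C\rho^{-\frac{N-1}{4N}-\frac14}=C\rho^{\frac1{4N}-\frac12}.
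\end{equation}

Let $P$ be the operator which averages in space over balls of radius $\rho$. Its
Fourier multiplier differs from $1$ by at most
$\min(2,\rho|\xi|)\le(2\rho|\xi|)^{1/2}$. Hence
\begin{equation}\label{high}
\|H-PH\|_2\le C\rho^{\frac12}\|H\|_X\le C\rho^{\frac1{4N}}.
\end{equation}
Moreover, $\|P\one_E\|_1\le1$, and $\|P\one_E\|_\infty\le C\rho$ by \eqref{thin}.
As $(\frac q2)'=\frac{N+2}2$, it follows that
\begin{equation}\label{low}
\Big|\int_EPH\Big|=\Big|\int H\,P\one_E\Big|
\le C\|P\one_E\|_{\frac{N+2}2}\le C\rho^{\frac N{N+2}}\le C\rho^{\frac1{4N}}.
\end{equation}
Integrate $|w|^2=(|w|^2-H)+(H-PH)+PH$ over $E$. Since $|E|\le1$,
\eqref{H}--\eqref{low} and H\"older's inequality yield \eqref{goal}.
\end{proof}

\section{Preliminary results}\label{preli}

To apply Proposition~\ref{propthin}, we need one level set which carries a fixed
part of the $L^q$ norm. The lemma below is a form of the Lorentz space
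improvement of the Stein--Tomas inequality, and its proof is an argument of a
known type (see Keel and Tao~\cite{KT}, Bak and Seeger~\cite{BS}).

\begin{lem}\label{lemlevel}
Let $f\in L^2(\R^N)$ and let $0\le G\le|\vT f|$ with $\|G\|_q=1$. Then there
exists $\lambda>0$ such that
$\lambda^q|\{G>\lambda\}|\ge C^{-1}\|f\|_2^{-2(N+2)}$.
\end{lem}

\begin{proof}
For $k\in\Z$, set
\[
\Omega_k=\big\{2^{-\frac{kN}2}<G\le2^{-\frac{(k-1)N}2}\big\},\qquad
a_k=\int_{\Omega_k}G^q,\qquad
F_k=\one_{\Omega_k}G^{q-1}\frac{\vT f}{|\vT f|}.
\]
Then $\sum a_k=1$. Let $a=\max a_k$. Since $q-2=\frac4N$, we have
\[
\|F_k\|_1\le2^{\frac{kN}2}a_k,\qquad
\|F_k\|_2\le2^{1-k}a_k^{\frac12},\qquad
\|F_k\|_{q'}=a_k^{\frac12+\frac1{N+2}}.
\]
For $k\le l$, we apply \eqref{nearfar} with $L=2^{(k+3l)/2}$ and find
\begin{align*}
|\langle\vT^*F_l,\vT^*F_k\rangle|
&\le CL^{\frac12}\|F_l\|_2\|F_k\|_{q'}+CL^{-\frac N2}\|F_l\|_1\|F_k\|_1\\
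&\le C\,2^{-\frac{l-k}4}\,a^{\frac1{N+2}}\,(a_ka_l)^{\frac12}.
\end{align*}
The series $F=\sum F_k$ converges in $L^{q'}$. Summing the above bounds with the
help of $2(a_ka_l)^{1/2}\le a_k+a_l$, we obtain
\[
1\le\langle\vT f,F\rangle^2\le\|f\|_2^2\,\|\vT^*F\|_2^2\le C\|f\|_2^2\,a^{\frac1{N+2}}.
\]
Choose $k$ with $a_k=a$ and let $\lambda=2^{-kN/2}$. Then
$a\le2^{N+2}\lambda^q|\{G>\lambda\}|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlin}]
By homogeneity we may assume that $\|G\|_q=1$. Then $M=\|f\|_2\ge1/C_0$. The
statement is invariant under the scaling
\begin{equation}\label{scaling}
f\mapsto\ell^{\frac N2}f(\ell x),\qquad
G\mapsto\ell^{\frac N2}G(\ell^2t,\ell x),\qquad R\mapsto R/\ell,
\end{equation}
which preserves $\|f\|_2$ and $\|G\|_q$. So we may also assume that
Lemma~\ref{lemlevel} holds with $\lambda=1$. The set $E=\{G>1\}$ then satisfies
$|E|\le1$ and
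\[
\int_E|\vT f|^2\ge|E|\ge C^{-1}M^{-2(N+3)}\|f\|_2^2.
\]
Let $R=\delta M^{-16N(N+3)}$. If $\delta=\delta(N)>0$ is small enough, then
$R\le\frac12$, and Proposition~\ref{propthin} shows that $E$ is not $R$-thin.
Thus, on a set of times of measure greater than $R\ge2R^2$,
\[
\sup_c\int_{B(c,R)}G(t,x)^2dx\ge\sup_c|E_t\cap B(c,R)|>R^{N+1}=\delta^{N+1}M^{-m}.
\]
This is the result, with $\kappa=\delta^{N+1}$.
\end{proof}

\section{Mass concentration}\label{mass}

As in~\cite{Bou} and~\cite{BV}, we compare $u$ with a free wave on an interval
where its $L^q$ norm has a fixed small value. Define $\eta=\eta(N,|\gamma|)$ by
$C_1\eta^{4/N}=\frac12$, and let $\eps=\kappa(\eta/2)^{m+2}\|u_0\|_2^{-m}$.

\begin{prop}\label{propmass}
Let $u$ be as in Theorem~\ref{thmmass} and let $I=[T_0,T_1]\subset(-\Tm,\TM)$
satisfy $\|u\|_{L^q(I\times\R^N)}=\eta$. Then there exist $R>0$, $c\in\R^N$ and
$t_0$ such that $T_0+R^2\le t_0\le T_1-R^2$ and
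\[
\int_{B(c,R)}|u(t_0,x)|^2dx\ge\eps.
\]
\end{prop}

\begin{proof}
Let $f=\vT(-T_0)u(T_0)$, so that $\|f\|_2=\|u_0\|_2$. Set
$G=\min(|u|,|\vT f|)$ on $I\times\R^N$ and $G=0$ elsewhere. On $I\times\R^N$ we
have $G\ge|u|-|u-\vT f|$, hence $\|G\|_q\ge\eta/2$ by \eqref{stri2}.
Theorem~\ref{thmlin} gives $R>0$ and a subset of $I$, of measure greater than
$2R^2$, on which $\sup_c\int_{B(c,R)}G^2dx>\eps$. A part of it of positive
measure lies in $[T_0+R^2,T_1-R^2]$. Since $G\le|u|$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmass}]
Suppose that $\TM<\infty$ and let $0<T_0<\TM$. The $L^q$ norm of $u$ on
$(T_0,\TM)\times\R^N$ is infinite, so it equals $\eta$ on $[T_0,T_1]\times\R^N$
for some $T_1<\TM$. By Proposition~\ref{propmass}, at some time
$t_0\in(T_0,\TM)$ a ball of radius $R\le(\TM-t_0)^{1/2}$ carries mass at least
$\eps$. Letting $T_0\nearrow\TM$ gives the first assertion. For the second one,
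let $T_1\searrow-\Tm$, choose $T_0$ accordingly and use
$R^2\le t_0-T_0\le\Tm+t_0$.
\end{proof}

\section{Further results}\label{further}

We finally show that a free wave which concentrates in space at many times also
concentrates in frequency.

\begin{proof}[Proof of Theorem~\ref{thmref}]
The second inequality is H\"older's. Let
$[f]=\sup_\tau|\tau|^{-1/2}\int_\tau|\wh f|$, where $\tau$ runs over all cubes
with sides parallel to the axes. Each such cube is covered by $2^N$ dyadic cubes
of comparable size, and
\[
|\tau|^{-\frac12}\int_\tau|\wh f|
\le\Big(|\tau|^{\frac p2-1}\int_\tau|\wh f|^p\Big)^{\frac1p}.
\]
It is therefore enough to prove that
\begin{equation}\label{goal2}
\delta^{N+2}\le C[f]\qquad\text{when }\|f\|_2=1\text{ and }
\delta=\kappa\|\vT f\|_q^{m+2}.
\end{equation}
Note that $[f]$ is invariant under \eqref{scaling}. In particular, the
normalization of the Fourier transform, which differs from that of~\cite{BV},
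only affects the constants.

\medskip\noindent{\bf Step 1.} \emph{Two correlated times.}
Let $w=\vT f$ and apply Theorem~\ref{thmlin} to $G=|w|$. After rescaling, $R=1$.
So for $t$ in a set $S$ with $|S|>2$, there is $c_t$ such that
$\int_{B(c_t,1)}|w(t)|^2>\delta$. In particular $\delta\le1$. Put
\[
\psi_t(x)=e^{1-|x-c_t|^2},\qquad h_t=\vT(-t)\big(\psi_tw(t)\big).
\]
Then $\langle h_t,f\rangle\ge\delta$ and $\|h_t\|_2^2\le8$. Let
$n=\lceil16\delta^{-2}\rceil$. As $|S|>2$, we can choose successively
$t_1,\dots,t_n\in S$ at mutual distances at least $1/n$. We have
\[
n^2\delta^2\le\Big\|\sum_{j=1}^nh_{t_j}\Big\|_2^2
\le8n+n^2\max_{j\ne k}|\langle h_{t_j},h_{t_k}\rangle|.
\]
Hence there are $s,t\in S$ such that $\sigma=t-s$ satisfies $|\sigma|\ge1/n$ and
\begin{equation}\label{two}
\frac{\delta^2}2\le\big|\big\langle\vT(\sigma)(\psi_sw(s)),\psi_tw(t)\big\rangle\big|
\le C\big\|\vT(\sigma)(\psi_sw(s))\big\|_\infty,
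\end{equation}
where we used $\|\psi_tw(t)\|_1\le\|\psi_t\|_2\le C$.

\medskip\noindent{\bf Step 2.} \emph{Conclusion.}
Fix $x\in\R^N$ and let $g(y)=e^{i|x-y|^2/4\sigma}\psi_s(y)$. This is a Gaussian
whose quadratic part is $-\zeta|y|^2$, with $\zeta=1-\frac i{4\sigma}$. Let
$A=|\zeta|$. Since $\operatorname{Re}(1/\zeta)=A^{-2}$, there is $\xi_0\in\R^N$
such that $|\wh g(-\xi)|=CA^{-N/2}e^{-|\xi-\xi_0|^2/4A^2}$. By the formula for
the kernel of $\vT(\sigma)$ and Parseval's identity,
\begin{align*}
\big|\vT(\sigma)(\psi_sw(s))(x)\big|
&\le Cn^{\frac N2}\Big|\int g(y)w(s,y)\,dy\Big|\\
&\le Cn^{\frac N2}A^{-\frac N2}\int e^{-\frac{|\xi-\xi_0|^2}{4A^2}}|\wh f(\xi)|\,d\xi
\le Cn^{\frac N2}[f].
\end{align*}
For the last inequality, we tiled $\R^N$ by cubes of side $A$. Since
$n\le17\delta^{-2}$, this and \eqref{two} give \eqref{goal2}.
\end{proof}

\end{document}
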